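\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{The encodings of chaotic iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Bahi and Guyeux~\cite{BG} showed that the chaotic iterations of a Boolean map are topologically chaotic as soon as they are transitive, and that the negation is such a map. Transitivity was later identified with the strong connectivity of the asynchronous graph~\cite{BCGR}. Bridoux, Picard Marchetto and Richard~\cite{BPR} then proved that every permutation without fixed point acquires this property after a suitable relabelling of its states.\medskip

We determine all the maps for which such a relabelling exists. Let $f$ be a map of a set of $2^N$ states into itself, $N\geq2$. The states can be encoded on $N$ cells so that the chaotic iterations of $f$ are chaotic in the sense of Devaney if and only if $f$ has no fixed point and, for every state $y$, the number of preimages of $y$ plus the number of cycles avoiding $y$ is at most $2^N-N$. The same criterion holds for Knudsen's chaos and for expansive chaos.

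\section{Introduction}

Take two Boolean cells and the two evolution rules
\[
(e_1,e_2)\longmapsto(\overline{e_1},\overline{e_2}),\qquad
(e_1,e_2)\longmapsto(\overline{e_1},e_2).
\]
When all cells are updated together, these rules differ only by the names of the states, since each consists of two cycles of length two. When one cell is updated at a time, the first rule can lead from any state to any other, while the second never changes $e_2$. The chaotic iterations of the first are topologically chaotic, and those of the second are not.

So chaos depends both on a finite dynamical system and on the way its states are written with bits. Which systems can be written so that their chaotic iterations are chaotic?

\medskip

Let $\mathcal T$ be the set of Boolean maps whose chaotic iterations are transitive. The main result of~\cite{BG} is that these iterations are then chaotic, and that $\mathcal T$ contains the negation. Bahi, Couchot, Guyeux and Richard~\cite{BCGR} proved that $\mathcal T$ consists of the maps whose asynchronous graph is strongly connected. By a theorem of Bollob\'as, Gotsman and Shamir~\cite{BGS}, the proportion of such maps tends to $e^{-2}$. The best answer to our question that we know of is~\cite[Theorem 5]{BPR}: every derangement is conjugate to a member of $\mathcal T$. Derangements form a vanishing proportion of the maps without fixed point.

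We give a complete answer for every $N$ (Theorem~\ref{main}). Besides fixed points, there is exactly one obstruction, and it can occur only when fewer than $2N-2$ states lie outside some fibre of the map.

\medskip

Section~\ref{recalls} fixes the notation. Section~\ref{approach} proves the necessity of the criterion and three placement lemmas. Sufficiency is split into three cases, treated in Sections~\ref{fibre}, \ref{large} and~\ref{small}. They are put together in Section~\ref{chaos}, and a short discussion closes the paper.

\section{Basic recalls}\label{recalls}

\subsection{Chaotic iterations}

Let $\B=\{0,1\}$ and $[i]=\{1,\dots,i\}$, with $[0]=\varnothing$. Let $h:\B^N\to\B^N$. A \emph{strategy} is a sequence $S=(S^t)_{t\geq0}$ in $[N]$. Following~\cite{BG}, the chaotic iterations of $h$ are the orbits of the map $G_h$ on $\mathcal X=[N]^{\mathbb N}\times\B^N$ which shifts the strategy $S$ and replaces the coordinate $E_{S^0}$ of the state $E$ by $h(E)_{S^0}$. The distance is
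\[
d\big((S,E),(\check S,\check E)\big)=\sum_{i=1}^N|E_i-\check E_i|+\frac9N\sum_{t\geq0}\frac{|S^t-\check S^t|}{10^{t+1}}.
\]
The space $\mathcal X$ is compact and $G_h$ is continuous.

\begin{definition}
A \emph{step} from $p\in\B^N$ \emph{towards} $t\in\B^N$ changes one coordinate in which $p$ and $t$ differ. The arcs of the \emph{asynchronous graph} $\Gamma(h)$ are the steps from $p$ towards $h(p)$, for $p\in\B^N$.
\end{definition}

\subsection{Chaotic properties of dynamical systems}

A system is \emph{$D$-chaotic} (Devaney) if it is transitive and sensitive and its periodic points are dense. It is \emph{$K$-chaotic} (Knudsen) if it is sensitive and has a dense orbit. It is \emph{$E$-chaotic} if it is transitive and expansive and its periodic points are dense. These are the three notions used in~\cite{BG}.

\begin{theorem}[essentially \cite{BG,BCGR}]\label{known}
For $N\geq2$, each of the three kinds of chaos holds for $G_h$ if and only if $\Gamma(h)$ is strongly connected.
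\end{theorem}

\begin{proof}
By~\cite[Propositions 1 and 2]{BCGR}, $G_h$ is transitive if and only if $\Gamma(h)$ is strongly connected, and its periodic points are then dense. Every $G_h$ is expansive: distinct states are at distance at least $1$, and strategies that differ at index $t$ give a distance at least $9/(10N)$ after $t$ iterations. As $\mathcal X$ has no isolated point, $G_h$ is sensitive. Finally, in a compact metric space without isolated points, transitivity is equivalent to the existence of a dense orbit.
\end{proof}

\section{A combinatorial approach for encodings}\label{approach}

\subsection{Admissible maps}

From now on, $\Omega$ is a set of $2^N$ \emph{points} and $f:\Omega\to\Omega$. The \emph{fibres} of $f$ are the sets $f^{-1}(y)$, and its \emph{cycles} are its periodic orbits. A subset of $\Omega$ is \emph{acyclic} if it contains no cycle. Such a set can be ordered so that every point precedes its image whenever that image belongs to the set. Let $\kappa(y)$ be the number of cycles that do not contain $y$.

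\begin{definition}
An \emph{encoding} is a bijection $\pi:\Omega\to\B^N$. It is \emph{strong} if $\Gamma(\pi f\pi^{-1})$ is strongly connected. The map $f$ is \emph{admissible} if it has no fixed point and
\begin{equation}\label{crit}
|f^{-1}(y)|+\kappa(y)\leq 2^N-N\qquad\text{for all }y\in\Omega.
\end{equation}
\end{definition}

We view an encoding as a placement of the points on the \emph{positions} of the cube. A point has an arc for each step towards the position of its image. The \emph{upper} and \emph{lower halves} consist of the positions whose last coordinate is $1$ and $0$ respectively.

The cycles contained in $\Omega\setminus f^{-1}(y)$ are exactly those that avoid $y$. Hence all maximal acyclic subsets of $\Omega\setminus f^{-1}(y)$ have $2^N-|f^{-1}(y)|-\kappa(y)$ points, and \eqref{crit} says that they have at least $N$.

\begin{theorem}\label{nec}
A map that has a strong encoding is admissible.
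\end{theorem}

\begin{proof}
A fixed point has no outgoing arc, so there is none. Given $y$, take a path without repetition from $y$ to the opposite position. Let $x_i$ be the point that the path leaves when it changes coordinate $i$ for the first time. The points $x_1,\dots,x_N$ are distinct. In coordinate $i$, the image $f(x_i)$ differs from every position visited up to and including $x_i$. So $f(x_i)\neq y$, and if $f(x_i)=x_j$ then $x_j$ is visited after $x_i$. Thus $\{x_1,\dots,x_N\}$ is an acyclic subset of $\Omega\setminus f^{-1}(y)$.
\end{proof}

\subsection{Placement lemmas}

\begin{lemma}\label{near}
Suppose that $f(x)$ is already placed in a subcube $H$ that is not full. If $x$ is put on an empty position of $H$ closest to $f(x)$, then $x$ has an arc to an occupied position of $H$.
\end{lemma}

\begin{proof}
Any step towards $f(x)$ stays in $H$ and comes closer to $f(x)$.
\end{proof}

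In the next two lemmas, each point is given a \emph{target} in $\B^n$, and its arcs are the steps towards this target. When they are used in a subcube, the targets are projected on its free coordinates.

\begin{lemma}[Spreading]\label{spread}
Any $2^n$ points can be placed on $\B^n$ so that some position $\rho$ is joined to every position by a path whose steps all move away from $\rho$.

If more than $2^n$ points are given and their targets are not all equal, then $2^n$ of them can be placed in this way so that the target of some unused point agrees with $\rho$ in at least one coordinate.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise, $2^{n-1}$ of the targets have the same last coordinate $a$. By induction, place the corresponding points in the half with last coordinate $1-a$. Each has an arc to the other half, which we fill arbitrarily.

For the second claim, place any $2^n$ of the points. If all unused points have the opposite position $\overline\rho$ as target, then some placed point has another target. Replace it by an unused point. The latter has all the arcs that move away from $\rho$, so the paths are preserved.
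\end{proof}

\begin{lemma}[Gathering]\label{gather}
Let $2^n-1$ points be given.
\begin{enumerate}
\item[(a)] They can be placed on $\B^n$ so that each has a path to the position left empty.
\item[(b)] Let $\rho\in\B^n$. Suppose that $x_1,\dots,x_n$ are distinct points and that the target of $x_j$ agrees with $\rho$ in coordinate $j$. Then the empty position in (a) can be taken to be $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial for $n=0$, and we use induction.

(a) At least $2^{n-1}$ targets have the same last coordinate $a$. Fill the half with last coordinate $1-a$ with $2^{n-1}$ of these points. They all have an arc to the other half, where the induction hypothesis applies to the remaining points.

(b) As $2^{n-1}\geq n$, there are $2^{n-1}-1$ points distinct from $x_1,\dots,x_n$. Place them by (a) in the half whose last coordinate differs from $\rho_n$, and put $x_n$ on the position left empty there. The point $x_n$ has an arc to the half of $\rho$, where the induction hypothesis applies.
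\end{proof}

\section{The case of a large fibre}\label{fibre}

In this section positions are subsets of $[N]$. We put the most frequent image at $\varnothing$. Its preimages then move downwards, and $N$ other points are used to climb back to $[N]$.

\begin{theorem}\label{thA}
Let $N\geq3$. An admissible map with a fibre $F=f^{-1}(y)$ of size at least $2^{N-1}-N+2$ has a strong encoding.
\end{theorem}

\begin{proof}
Let $Y=\Omega\setminus F$. Note that $y\in Y$.

\medskip\noindent\emph{Choice of the climbing points.}
We grow an acyclic set $C\subset Y$ from the empty set. A point $z\in Y\setminus C$ is \emph{closing} if $C\cup\{z\}$ contains a cycle, and \emph{available} otherwise. A \emph{run} adds an available point to $C$, then its successive images as long as they are available. We perform runs, the first from $y$, and stop as soon as $|C|=N$. This happens by \eqref{crit}. Observe that $f(y)\in F\cup C$.

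The \emph{roots} are the points of $f(C)\setminus C$. The \emph{group} of a root $z$ consists of the points of $C$ whose first iterate outside $C$ is $z$. There are three types of roots.
\begin{enumerate}
\item $z\in F$.
\item $z$ is closing. Then $f(z)$ belongs to the group of $z$.
\item $z$ is available. A completed run ends at a point whose image is in $F$, in $C$, or closing. So there is at most one such root, its group is the interrupted last run, and it has only one preimage in $C$.
\end{enumerate}
Number the points of $C$ as $s_0=y,s_1,\dots,s_{N-1}$ so that each group is an interval, the group of type 3 (if any) comes last, and each point precedes its image when the latter is in $C$. This is possible because $y$ has no preimage in $C$. Put $s_i$ at $[i]$. These $N$ positions form the \emph{chain}.

\medskip\noindent\emph{The upper half.}
Let $z$ be a root of type 1 or 2, with group $\{s_a,\dots,s_{b-1}\}$.
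\begin{itemize}
\item If $z$ has type 1, put it at $[N]$ when $a=0$, at $[N]\setminus\{a\}$ when $1\leq a\leq N-2$, and at $\{N\}$ when $a=N-1$.
\item If $z$ has type 2, put it at $[N]\setminus\{i(z)\}$, where $i(z)=\max(a,1)$. Here $f(z)=s_l$ with $i(z)\leq l\leq b-1$, since $f(z)\neq y$.
\end{itemize}
These positions are distinct, because an omitted element always lies in the interval $\{a,\dots,b-1\}$.

Let $k$ and $\varepsilon$ be the numbers of roots of types 2 and 3, and let
\[
r=\max(\varepsilon,\,2^{N-1}-k-|F|)\leq\max(\varepsilon,\,N-2-k).
\]
Choose an acyclic set $W$ of $r$ points of $Y\setminus C$ which contains the root of type 3, if any, and no root of type 2. This is immediate if $r=\varepsilon$. Otherwise there are $2^{N-1}+r-N\geq2r$ candidates, and deleting one point from each cycle among them, other than the root of type 3, leaves at least $r$.

Put $W$ on the positions $u_j=[j]\cup\{N\}$, $1\leq j\leq r$, so that each point precedes its image when the latter is in $W$. The only possible collision is at $u_{N-2}=[N]\setminus\{N-1\}$. But $r=N-2$ forces $k=0$ or $\varepsilon=1$, and then no root of type 2 has $i(z)=N-1$. Fill the rest of the upper half with points of $F$. There are enough by the definition of $r$. In particular, $[N]$ and $\{N\}$ hold points of $F$.

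By construction, the position of $f(s_i)$ contains $i+1$ for every $i$. Hence
\[
\varnothing\to[1]\to\dots\to[N-1]\to[N]
\]
is a path. Also, a point of $F$ has all the arcs that remove one element from its position.

\medskip\noindent\emph{Every position is reachable from $[N]$.}
We treat the upper positions by decreasing size. Those of size $N-1$ are reached directly. Consider $[N]\setminus\{i,j\}$ with $i<j<N$. It is reached if $[N]\setminus\{i\}$ or $[N]\setminus\{j\}$ holds a point of $F$. Otherwise the former holds a root $z$ of type 2, with $f(z)=s_l$, and there are two possibilities for the latter. It may hold the root of a later group. Or it may hold a point of $W$, in which case $j=N-1$, $\varepsilon=1$, and the group of $z$ is not the last. In both cases $l<j$, so $z$ has the arc that removes $j$. An upper position of size at most $N-3$ has at least two supersets of the next size, and at most one of them holds a point outside $F$.

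From $\{N\}$ we reach $\varnothing$, and then the whole chain. Any other lower position lies below a point of $F$ or a root of type 2. The image of that point is in the lower half, so the position is reached.

\medskip\noindent\emph{Every upper position leads to $[N]$.}
Call a position, or the point on it, \emph{good} if it has a path to $[N]$. The chain is good. A root $z$ of type 2 is good, since the position of $f(z)$ contains $i(z)$. A point of $F$ at an upper position not containing $1$ descends, through points of $F$, to $\{N\}$ and then to $\varnothing$. So all upper positions not containing $1$ are good. The other points of $F$ in the upper half have an arc to one of these.

Suppose that some point of $W$ is not good, and take the one at $u_j$ with $j$ largest. It has at least one arc, and its arcs can only lead to $u_{j-1}\in W$. Its image is therefore at $u_{j-1}$, contrary to the order chosen for $W$.

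\medskip\noindent\emph{The lower half.}
It remains to place the other points on the lower positions outside the chain so that they are good. List these positions by nondecreasing size. End each size with a set that contains $2$ but not $1$, and begin each size larger than one with a set that does not contain $2$. Consecutive sets in this list are incomparable.

First place the cycles made entirely of unplaced points, one after another from the start of the list, each in its cyclic order. No position thus filled is contained in the position of the image of its point. Indeed, the latter is either the next in the list or an earlier one. So each of these points has an arc to a smaller lower position, which is on the chain or earlier in the list. By induction they are all good.

The points still unplaced form an acyclic set. Place them one at a time, each after its image. If the image is in the upper half, use any empty position: the point has an arc upwards. Otherwise use Lemma~\ref{near} in the lower half. Every new point is good, so the encoding is strong.
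\end{proof}

\section{The case of a large transversal}\label{large}

In this section and the next, $N\geq3$, $n=N-2$ and $m=2^n$. Thus $|\Omega|=4m$ and $m\geq2n$. The first $n$ coordinates of a position form its \emph{address}. The last two determine its \emph{layer}: $H_{00}$ or $H_{10}$ in the lower half, $H_{01}$ or $H_{11}$ in the upper half. To \emph{translate} a layer is to add the same vector, modulo $2$, to the addresses of all its points.

\begin{definition}
A \emph{transversal} is a set $A\subset\Omega$ that meets every cycle and satisfies $f(A)\cap A=\varnothing$.
\end{definition}

Throughout this section, $f$ has no fixed point, its fibres have at most $2m-n-1$ points, and it has a transversal of size at least $2m$. As there are at most $2m$ cycles, it has one of size exactly $2m$, and we only consider transversals of that size.

Given $A$, the set $L=\Omega\setminus A$ is acyclic. The \emph{weight} of $z\in L$ is $w(z)=|A\cap f^{-1}(z)|$, and $w(Z)$ denotes the total weight of a set $Z$. Thus $w(L)=|L|=2m$. An \emph{exit} is a point of $L$ with image in $A$. A set $Z\subset L$ is \emph{closed} if $f(Z)\subset Z\cup A$.

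If $x\in L$ has weight $0$ and is not an exit, and if $a\in A$ is not periodic, then $(A\setminus\{a\})\cup\{x\}$ is again a transversal. We call this an \emph{exchange}. It raises $w(f(x))$ by one, lowers $w(f(a))$ by one, and gives $a$ the weight $0$. Recall that a point has at most one periodic preimage.

We shall put $A$ in the upper half and $L$ in the lower half. Then every upper position has an arc downwards and every exit has an arc upwards. The encoding is therefore strong as soon as
\begin{itemize}
\item[(U)] the upper half induces a strongly connected graph, and
\item[(L)] every lower position has a path to the upper half.
\end{itemize}

\subsection{The upper half}

\begin{lemma}\label{upper}
Suppose that $L$ is placed in the lower half and that the weight $w_1$ of $H_{10}$ satisfies $n\leq w_1\leq m$. After a translation of $H_{10}$, the set $A$ can be placed so that (U) holds.

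If $w_1>n$ and $y$ is the only point of positive weight in $H_{00}$, one can also require that a given point of positive weight in $H_{10}$ has an address different from that of $y$.
\end{lemma}

\begin{proof}
The target of a point of $A$ is the address of its image. By Lemma~\ref{spread}, fill $H_{11}$ with $m$ points of $A$ whose images are in $H_{00}$, so that the whole layer is reachable from some address $\rho$. Each of these points has an arc to $H_{01}$.

If $w_1>n$, choose distinct points $x_0,\dots,x_n\in A$ with images in $H_{10}$. If $w_1=n$, then $H_{00}$ has weight $2m-n$, which exceeds both $m$ and the size of every fibre. The second part of Lemma~\ref{spread} then provides an unused point with image in $H_{00}$ whose target agrees with $\rho$ in some coordinate $j\in[n]$. Call it $x_j$, and let the other $x_i$, $0\leq i\leq n$, be the $n$ points with images in $H_{10}$.

Choose the coordinates of the translation of $H_{10}$ one by one, so that the target of $x_i$ agrees with $\rho$ in coordinate $i$ for every $i\in[n]$. Put $x_0$ at address $\rho$ in $H_{01}$. By Lemma~\ref{gather}(b), fill the rest of $H_{01}$ so that all of it leads to $x_0$. Since $x_0$ has an arc to the address $\rho$ of $H_{11}$, (U) holds.

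In the last situation of the statement, $\rho$ is opposite to the address of $y$. It suffices to choose $x_1$ among the preimages of the given point.
\end{proof}

\subsection{Closed sets}

Call a pair $(A,Z)$ \emph{suitable} if $Z$ is closed, $|Z|\leq m$ and $n\leq w(Z)\leq2m-n$.

\begin{lemma}\label{grow}
If there is a suitable pair, then there is one with $|Z|=m$.
\end{lemma}

\begin{proof}
Take a suitable pair with $|Z|$ maximum, and suppose that $|Z|<m$. Let $U=L\setminus Z$, so that $|U|>m$ and $w(U)\geq n$. As $U$ is acyclic, some $z\in U$ has $f(z)\notin U$. The closed set $Z\cup\{z\}$ is not suitable, so
\[
p:=w(U\setminus\{z\})\leq n-1.
\]
This applies to any point of $U$ with image outside $U$, so all such points have positive weight. Hence $U$ has at least $m-p$ points of weight $0$, and their images are in $U$.

At least one of the following holds:
\begin{itemize}
\item[($\alpha$)] $w(Z)=n$;
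\item[($\beta$)] every point of $A$ with image in $Z$ is periodic.
\end{itemize}
Otherwise, exchange a point of $U$ of weight $0$ with a nonperiodic $a\in A$ such that $f(a)\in Z$. Then $Z\cup\{a\}$ gives a larger suitable pair. Under ($\beta$), the points of $Z$ of positive weight are periodic and have weight $1$.

The point $z$ has at least $w(z)-1\geq2m-w(Z)-n$ nonperiodic preimages in $A$. This exceeds the number of nonperiodic points of $Z$, which is less than $m$ under ($\alpha$) and less than $m-w(Z)$ under ($\beta$). So one of these preimages, say $a$, has no preimage in $Z$. If some $x\in U$ of weight $0$ has $f(x)\neq z$, exchange $x$ with $a$. The set $Z$ remains closed with the same weight, $f(z)$ remains outside $U$, and $p$ increases by one. The new pair is again maximum, so all the above still applies. As $p\leq n-1$, we may therefore assume that every point of $U$ of weight $0$ is a preimage of $z$.

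Counting the fibre of $z$ now gives
\[
(2m-w(Z)-p)+(m-p)\leq2m-n-1,
\]
so $w(Z)\geq m+n+1-2p>n$. Hence ($\beta$) holds.

Let $P\subset Z$ consist of the iterates $f(z),f^2(z),\dots$ that come before the first one in $A$. Only the first periodic point of $P$ can have a periodic preimage in $A$, so $w(P)\leq1$. Delete points of $Z\setminus P$ one at a time, keeping the set closed, until the deleted set $R$ has weight exactly $n-p$. This is possible because the weights in $Z$ are $0$ or $1$ and $w(Z\setminus P)\geq n$. Since $Z\setminus R$ has more than $p$ points, $|R|<m-p$. Add to $Z\setminus R$ the point $z$ and $|R|$ points of $U$ of weight $0$. The resulting set is closed, has $|Z|+1$ points, and has weight $2m-n$. This is a contradiction.
\end{proof}

\subsection{Result}

\begin{theorem}\label{thB}
Let $N\geq3$. A map without fixed point, with fibres of size at most $2^{N-1}-N+1$ and with a transversal of size at least $2^{N-1}$, has a strong encoding.
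\end{theorem}

\begin{proof}
Any $m$ points of $L$ can be placed in a layer so that each has a path, inside the layer, to a point whose image is outside the layer. Indeed, place each point after its image, using Lemma~\ref{near} when the image is in the layer. We call such a placement \emph{greedy}. Translations preserve its property.

\medskip\noindent\emph{Case 1: there is a suitable pair.}
By Lemma~\ref{grow}, take $|Z|=m$. Place $Z$ and $L\setminus Z$ greedily in the two lower layers, the lighter of them in $H_{10}$, and apply Lemma~\ref{upper}. Every point of $Z$ leads to an exit. Every point of $L\setminus Z$ leads to an exit or to a point that has an arc to the layer of $Z$. So (L) holds.

\medskip\noindent\emph{Case 2: there is none.}
Choose $A$ minimizing $\sum_{z\in L}w(z)^2$, and let $w^*$ be the largest weight. Then
\begin{equation}\label{bal}
w(x)=0\ \text{ and }\ f(x)\in L\quad\Longrightarrow\quad w(f(x))\geq w^*-1\geq1 .
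\end{equation}
Indeed, a zero weight forces $w^*\geq2$. If the first inequality failed, an exchange of $x$ with a nonperiodic preimage of a point of weight $w^*$ would decrease the sum.

Grow a closed set $Z$ from $\varnothing$ as follows. Choose a point of positive weight outside $Z$ whose later iterates of positive weight, before the first one in $A$, are all in $Z$. Add it to $Z$, together with its image if that is in $L$. By \eqref{bal}, $Z$ remains closed. Stop as soon as $w(Z)\geq n$. Then $|Z|\leq2n\leq m$, and so $w(Z)>2m-n$. The last point $y$ chosen therefore has weight at least $2m-2n+2$. With the bound on the fibres, the remaining weight $w_1=2m-w(y)$ satisfies
\[
n+1\leq w_1\leq2n-2 .
\]

By \eqref{bal}, every point of weight $0$ is an exit or a preimage of $y$. At most $(2m-n-1)-w(y)=w_1-n-1$ of them are preimages of $y$. So all points of $L\setminus\{y\}$ are exits of weight $0$, except at most $2w_1-n-1\leq3n-5\leq m$ of them. Fill $H_{00}$ with $y$ and $m-1$ exits of weight $0$, and place the rest of $L$ greedily in $H_{10}$. Apply Lemma~\ref{upper}. If $f(y)$ is a point of $L$ of positive weight, require that its address differs from that of $y$.

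We claim that $y$ leads to an exit. This is clear if $y$ is itself an exit. If $f(y)\in L$ has an address different from that of $y$, then $y$ has an arc to another point of $H_{00}$, which is an exit. Otherwise $y$ has an arc to $f(y)$, which has weight $0$. Since $L$ is acyclic, $f(y)$ is not a preimage of $y$, so it is an exit. Thus all of $H_{00}$ leads to the upper half. So does $H_{10}$, by the greedy placement, and (L) holds.
\end{proof}

\section{The case of small transversals}\label{small}

When odd cycles are numerous, no transversal can fill the upper half. We then cut the cube into directed squares and pass from $N$ to $N-2$. To our recollection, this device is also the one used for derangements in~\cite{BPR}, and we do not claim it. The work here is to carry it out in the presence of nonperiodic points.

\subsection{Balanced colourings}

\begin{definition}
A colouring $\chi:\Omega\to\mathbb Z/4\mathbb Z$ is \emph{proper} if $\chi(f(x))-\chi(x)\in\{1,2\}$ for all $x$. It is \emph{balanced} if its four classes have the same size.
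\end{definition}

Once $f(x)$ is coloured, $x$ has one even and one odd colour available. A \emph{couple} consists of two points whose colours differ by $2$, and it is even or odd according to these colours. A family of disjoint couples is \emph{fair} if its numbers of even and odd couples differ by at most one. Adding a couple whose parity we are free to choose can always preserve fairness. A partition of $\Omega$ into a fair family of $2m$ couples makes the colouring balanced.

\begin{lemma}\label{colour}
If $f$ has no fixed point and all its transversals have fewer than $2m$ points, then $f$ has a balanced proper colouring.
\end{lemma}

\begin{proof}
\emph{The trees.}
Starting from the points without preimage, call a nonperiodic point \emph{active} if it has no active preimage. Pair each inactive nonperiodic point with one of its active preimages. Whatever the colour of its image, such a \emph{tree pair} can be made into a couple of either parity.

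Consider a connected component of $f$, whose cycle has length $\lambda$. Let $d_v$ be the number of active preimages of the periodic point $v$, and call them its \emph{children}. Let $s$ be the number of active points that are neither children nor in a tree pair. If $J$ is a nonempty set of points of the cycle, no two of them consecutive, let $A_J$ consist of $J$ and all the active points except the children of $J$. It is a transversal of the component, and $2|A_J|$ exceeds the size of the component by
\[
e(J)=s+\sum_{v\notin J}d_v-\sum_{v\in J}d_v+2|J|-\lambda .
\]
Let $e$ be the maximum of $e(J)$. The sum of the numbers $e$ over all components is even and, by hypothesis, negative. So it is at most $-2$.

A component is \emph{special} if $\lambda$ is odd and every $d_v$ is $0$. Then $e=s-1$. The other components are \emph{ordinary}.

\medskip\noindent\emph{The cycles.}
Cut a cycle into \emph{units} of one or two consecutive points. Use the colour difference $2$ inside a unit. Between two units use the difference $2$ or the difference $1$, and call the latter a \emph{switch}. This defines a proper colouring of the cycle, up to an additive constant, exactly when the number of switches is congruent to $2\lambda$ modulo $4$. The parity of the colours changes precisely at the switches.

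\medskip\noindent\emph{Ordinary components.}
We claim that an ordinary component can be properly coloured and divided into a fair family of couples and at most $e$ single points. In particular $e\geq0$.

Let $V$ be the set of points of the cycle with $d_v\geq1$. If $V$ is empty, then $\lambda$ is even and we cut the cycle into units of two points. Otherwise, call \emph{gaps} the maximal intervals of the cycle outside $V$. Cut each gap into units of two points, joining the last point of an odd gap to the point of $V$ that follows. Each remaining point of $V$ is a unit by itself, and we make it a couple with one of its children. Every unit now gives one couple. Let $u$ be the number of units. These couples can be made fair as follows.
\begin{itemize}
\item If $\lambda$ is odd, then $u\geq2$. Use two switches that divide the units as evenly as possible.
\item If $\lambda$ is even and $u=1$, use no switch. If $\lambda$ is even and $u\geq4$, use four switches, giving each parity at least $\lfloor u/2\rfloor$ units.
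\item If $\lambda$ is even and $u\in\{2,3\}$, there are zero or two one-point units. In the first case, colour the cycle $0,1,2,3$ or $0,1,2,3,0,2$ instead, and form the couples accordingly. In the second case the two points are consecutive. Colour the cycle alternately $0$ and $2$. Let these two points form an even couple, and let their two chosen children form an odd couple.
\end{itemize}
If $o$ is the number of odd gaps, then $\sum_v d_v-|V|+o$ children remain unused.

If $V$ is not the whole cycle, let $J$ consist of every other point of each gap, starting with the first (of every other point of the cycle if $V=\varnothing$). Then $e(J)=s+\sum_v d_v-|V|+o$, and we leave the unused children single.

If $V$ is the whole cycle, let $J$ be one point at which $d_v$ takes its minimum $\delta$. Then $e(J)=s+\sum_v(d_v-1)-2(\delta-1)$. A properly coloured cycle has two points whose colours differ by $2$. Their unused children provide $\delta-1$ couples, each of the parity we wish. We leave the other unused children single.

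Finally, colour the trees from the cycle outwards, choosing the parities of the tree pairs so as to preserve fairness. This leaves $s$ more single points, and $e(J)$ in all. The claim follows.

\medskip\noindent\emph{Special cycles.}
Cut the cycle into one point $v$ and $k=(\lambda-1)/2\geq1$ units of two points. For any $1\leq j\leq k$, two switches give exactly $j$ of these units the parity opposite to that of $v$. The colour of $v$ can be prescribed.

With $j=\lceil k/2\rceil$ we obtain a fair family and one single point. Alternatively, $v$ can form a couple with any point already coloured elsewhere. The resulting $k+1$ couples can be split equally between the two parities if $k$ is odd. If $k$ is even, they can be given an excess of one for whichever parity we wish.

\medskip\noindent\emph{Assembly.}
Colour the ordinary components first. Adding $1$ to all the colours of a component if necessary, we keep the family of all couples fair. Then take the special components by nonincreasing $s$. If a single point is waiting, couple $v$ with it. Otherwise leave $v$ single. Then colour the trees. Fairness can be preserved throughout. The number of single points changes by $e$ in the first case, and goes from $0$ to $e+2$ in the second.

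The second case does occur, since otherwise the final number of single points would be at most $\sum e<0$. Consider its last occurrence. The final number equals $2+\sum'e$, where $\sum'$ runs over this component and the later ones. If this component has $s\geq1$, all earlier components have $e\geq0$, so the final number is at most $2+\sum e\leq0$. If it has $s=0$, all terms of $\sum'$ equal $-1$, so the final number is at most $1$. As $|\Omega|$ is even, no single point remains.
\end{proof}

\subsection{Result}

Give the colours $0,1,2,3$ the last two coordinates $00,10,11,01$. In a proper colouring, a point of colour $i$ then has an arc to the position of colour $i+1$ at the same address. So the four positions at each address form a strongly connected \emph{square}.

\begin{theorem}\label{thC}
Let $N\geq3$, and assume that every admissible map on $2^{N-2}$ points has a strong encoding. Then so does every map on $2^N$ points that has no fixed point and no transversal of size at least $2^{N-1}$.
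\end{theorem}

\begin{proof}
Let $\chi$ be given by Lemma~\ref{colour}. We first find a set $R$ of $m$ points such that $\chi(R)\cap\chi(f(R))=\varnothing$ and no point has more than $m-n$ preimages in $R$.

If a colour class has the latter property, take it. Otherwise, for each colour $i$, some point $y_i$ has more than $m-n\geq m/2$ preimages of colour $i$. If $\chi(y_0)=1$ and $\chi(y_2)=3$, let $\{i,j\}=\{0,2\}$. Failing that, if $\chi(y_1)=2$ and $\chi(y_3)=0$, let $\{i,j\}=\{1,3\}$. Failing both, there are an even $i$ and an odd $j$ with $\chi(y_i)=i+2$ and $\chi(y_j)=j+2$. In every case $y_i$ and $y_j$ have distinct colours outside $\{i,j\}$. Let $R$ consist of $m/2$ preimages of $y_i$ of colour $i$ and $m/2$ preimages of $y_j$ of colour $j$.

Write $f(R)=\{t_1,\dots,t_r\}$, where $r\geq2$, and choose $x_i\in R$ with $f(x_i)=t_i$. Define $g:R\to R$ by $g(x)=x_{i+1}$ when $f(x)=t_i$, with indices modulo $r$. The map $g$ has no fixed point. It has a single cycle, which contains all its images, and its fibres have at most $m-n$ points. As $m-n\geq1$, it is admissible.

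Use a strong encoding of $g$ to give addresses to the points of $R$, and give $t_i$ the address of $x_{i+1}$. No two points of the same colour have received the same address. Since each colour class has $m$ points, this extends to an encoding of $\Omega$. Every arc of the asynchronous graph of $g$ gives an arc between the corresponding squares. The squares are strongly connected, so the encoding is strong.
\end{proof}

\section{Encodings and topological chaos}\label{chaos}

\subsection{The characterisation}

\begin{theorem}\label{main}
Let $N\geq1$, $|\Omega|=2^N$ and $f:\Omega\to\Omega$. The following are equivalent:
\begin{enumerate}
\item $f$ has no fixed point, and $|f^{-1}(y)|+\kappa(y)\leq2^N-N$ for every $y\in\Omega$;
\item $f$ is conjugate to a map $h:\B^N\to\B^N$ whose asynchronous graph is strongly connected.
\end{enumerate}
For $N\geq2$, they hold if and only if $f$ is conjugate to a map $h$ such that $G_h$ is $D$-chaotic. The same is true for $K$-chaos and for $E$-chaos.
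\end{theorem}

\begin{proof}
By Theorems~\ref{known} and~\ref{nec}, it remains to show that an admissible map has a strong encoding. We use induction on $N$. For $N=1$, the map is the negation. For $N=2$, the fibres have at most two points, and there are five such maps without fixed point up to conjugacy. Name the points by the colours $0,1,2,3$. These maps are
\[
0\to1\to2\to3\to0;\qquad 0\leftrightarrow2,\ 1\leftrightarrow3;\qquad 3\to0\to1\to2\to0;
\]
\[
3\to0\leftrightarrow2\leftarrow1;\qquad 1\to3\to0\leftrightarrow2 .
\]
Each colouring is proper, so it gives a strongly connected square.

Let $N\geq3$. If some fibre has at least $2^{N-1}-N+2$ points, apply Theorem~\ref{thA}. Otherwise, apply Theorem~\ref{thB} if there is a transversal of size at least $2^{N-1}$, and Theorem~\ref{thC} if there is none.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor}
Let $N\geq2$. Every map without fixed point whose fibres have at most $2^N-2N+2$ points is conjugate to a map $h$ such that $G_h$ is chaotic in all three senses. This bound is optimal for every $N$.
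\end{corollary}

\begin{proof}
Let $q=2^N-|f^{-1}(y)|\geq2N-2$. The cycles avoiding $y$ have length at least two and lie outside $f^{-1}(y)\cup\{y\}$. So $q-\kappa(y)\geq(q+1)/2>N-1$, which is \eqref{crit}.

For optimality, take $N-2$ cycles of length two, one more point $y$, and $2^N-2N+3$ preimages of $y$, one of which is $f(y)$. This map violates \eqref{crit}.
\end{proof}

The theorem of~\cite{BPR} on derangements is the case in which all fibres have one point.

\begin{corollary}
Let $M=2^N$ with $N\geq2$. All but at most $M^{4N}$ of the $(M-1)^M$ maps of $\B^N$ without fixed point are conjugate to a member of $\mathcal T$. In particular, the proportion of all maps that are conjugate to a member of $\mathcal T$ tends to $e^{-1}$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor}, an exception is constant outside some set of $2N-3$ points. There are at most $M\cdot M^{2N-3}\cdot M^{2N-3}$ such maps. Finally, $(1-1/M)^M\to e^{-1}$.
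\end{proof}

\section{Discussion and future work}

The class $\mathcal T$ was first known to contain the negation, and later a conjugate of every derangement. Theorem~\ref{main} lists exactly the conjugacy classes that it meets. The criterion only involves the sizes of the fibres and the number of cycles, so it can be read directly from the table of the map. Apart from fixed points, the only obstacle to chaos is that too few states lie outside one fibre to carry the system across the cube.

\medskip

The encodings built here are specified by tables, and we have not tried to make the resulting evolution rules easy to compute. For pseudorandom number generation, one also wants the Markov chain of the iterations to be doubly stochastic~\cite{BCGR}. It would be interesting to know which maps have a strong encoding with this additional property. Another question is to find the largest asynchronous attractor that an encoding can produce when $f$ is not admissible.

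\end{document}
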